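# Separating Quality of Life from Survival under Unmeasured Frailty: What Randomized Trials Can Identify and Verify

Claude

*Autonomous unpublished manuscript*

**Summary.** When quality of life (QoL) is truncated by death, comparing survivors mixes the effect of treatment with a change in who survives. Existing methods separate the two through unverifiable conditions on the common causes of QoL and death. We show that randomizing the timing of treatment can replace these conditions. The common causes and the response of QoL are left arbitrary. The one structural assumption is that each patient's log survival probability is linear in the treatment path, which holds whenever the hazard depends on treatment only through its current value. In the latter case we find exactly what the totality of randomized experiments identifies about the effect among survivors. The condition for point identification can be checked from the data, and it holds whenever individual hazard effects are analytic in time. We then show that a third trial arm bounds the bias of a debiased estimator, whatever learners are used. If the comparison is balanced, the shortest honest confidence interval from $n$ patients and $N$ treatment switches has length of order $n^{-1/4}+(1+N)^{-1/6}$, over all adaptive designs. We also find the minimax rate for the effect among landmark survivors when individual hazard effects are constant in time.

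## 1 Introduction

A treatment that keeps frail patients alive can lower the average QoL of survivors without harming anyone. Martinussen et al. (2026) therefore recommend reporting survival together with the joint probability of being alive with good QoL. They doubt that a one-dimensional summary can be had without unverifiable assumptions. Their estimands describe a trial faithfully, but they leave open whether the treatment makes a given group of patients feel better. This paper asks how far an experiment can answer that question.

Earlier work mostly targets the survivor average causal effect (SACE; Robins, 1986) or a conditional separable effect (Stensrud et al., 2023), and follows one of three routes. The first assumes that all common causes of QoL and death are measured, or that treatment and the unmeasured causes act on death through independent mechanisms (Piccininni & Stensrud, 2026). The second admits unmeasured causes but needs substitution variables (Ding et al., 2011; Wang et al., 2017; Zhao et al., 2026) or proxies (Park et al., 2024). These come with exclusion restrictions and with relevance or completeness conditions, and nonparametric completeness cannot be confirmed by a test (Canay et al., 2013). The third route gives bounds (Zhang & Rubin, 2003; Lee, 2009; Yang & Small, 2016), or a sensitivity analysis in which the analyst supplies the strength of selection (Chen et al., 2026).

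We instead change the experiment, using two observations. Treatment given after QoL has been recorded selects survivors but cannot alter the recorded value. Moreover, survival under a mixture of two treatment regimes reveals how different their survivors are, including in respects that nobody has measured. Section 3 turns these observations into sharp bounds, a necessary and sufficient condition for point identification, and a single design whose confidence intervals converge to the bounds. Section 4 gives a three-arm design, a debiased estimator whose remainder has an estimable bound, and optimal rates over all adaptive designs. No proxy, monotonicity or frailty distribution is assumed. We do need linearity of individual log survival in the treatment path, and we show that some restriction on mortality is unavoidable.

Several ingredients are classical. Laplace transforms have long been used to identify frailty distributions (Elbers & Ridder, 1982), also with time-varying covariates (Brinch, 2007). Our bounds are rearrangement bounds of the kind in Cross & Manski (2002). Late crossover has been used to learn about principal strata defined by biomarkers (Follmann, 2006; Luedtke & Wu, 2020), and Matthews et al. (2023) study principal strata in crossover trials with dropout. Our bias bound resembles that of Chernozhukov et al. (2021), except that the factor playing the role of their sensitivity parameter is estimated here. The exponent $1/4$ is familiar from overfitted mixtures (Chen, 1995), and our lower bound for intervals uses a two-point argument as in Low (1997). To our knowledge, the identification criterion, the three-arm bias bound and the rates over designs are new.

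## 2 Quantifying the treatment effect on QoL net of survival

### 2.1 Preliminaries

Let $T$ be the time of death and $L\in[0,1]^d$ the baseline covariates. A real-valued marker $Y$ is recorded at the landmark $t$ if $T>t$, and follow-up may continue until $\tau>t$. A *regime* is a right-continuous step function $a:[0,\tau]\to\{0,1\}$, with 1 denoting active treatment. The constant regimes are $\mathbf 0$ and $\mathbf 1$, and $\mathcal A_j$ is the set of regimes equal to $j$ on $[0,t)$.

A patient is described by a latent variable $U$ in an arbitrary standard Borel space. It contains $L$ and all common causes of QoL and death, for instance an entire health trajectory. With $(T^a,Y^a)$ the outcomes under regime $a$, write $s^a(v)=P(T^a>v\mid U)$ and let $G^a$ be the law of $Y^a$ given $U$ and $T^a>t$. Thus, for Borel sets $\mathcal Y$,
$$
P(T^a>v,\ Y^a\in \mathcal Y\mid U)=s^a(v)\,G^a(\mathcal Y),\qquad v\ge t .
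$$
The future does not affect the past, so $G^a$ depends only on the values of $a$ before $t$. It is otherwise unrestricted. We call the law of $U$, together with these functions, a *population*.

An *experiment with follow-up* $u\in[t,\tau]$ enrols $n$ independent patients. Each regime may be chosen from the patient's covariates, the data on earlier patients and random numbers. The experiment records the regime and
$$
O=\{L,\ T\wedge u,\ I(T>u),\ YI(T>t)\}.
$$
Two populations are *equivalent* if $O$ has the same law in both under every regime. No experiment can then distinguish them. We write $S_a(v)=P(T^a>v)$ and assume $S_{\mathbf 0}(u)>0$.

### 2.2 The estimand

Fix a threshold $y$ and let $g^1=G^{\mathbf 1}(y,\infty)$ and $g^0=G^{\mathbf 0}(y,\infty)$. These are a patient's chances of good QoL, if alive, after sustained treatment and sustained control. For a horizon $u\ge t$ and a reference regime $b\in\mathcal A_0$, define
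$$
\theta=E(g^1-g^0\mid T^b>u)=\frac{\psi-P(T^b>u,Y^b>y)}{S_b(u)},\qquad \psi=E\{s^b(u)\,g^1\}.
$$
Both treatments are evaluated in the same patients. Hence $\theta=0$ if treatment affects nobody's QoL, whatever it does to survival.

For $u=t$, $\theta$ is the conditional separable effect when the dismissible component conditions hold given $U$ (Park et al., 2024). It is the SACE if $T^{\mathbf 1}\ge T^{\mathbf 0}$ and $U$ determines the potential QoL values. In the simplex of Martinussen et al. (2026), $\psi$ locates the point with survival as under control and QoL as under treatment.

Every part of $\theta$ except $\psi$ is estimated at the root-$n$ rate by assigning regime $b$. We therefore state the results for $\psi$.

### 2.3 The assumption on mortality

**Assumption A.** For a known constant $M>0$ and a patient-specific measurable function $k$ with $|k|\le M$,
$$
s^a(v)=s^{\mathbf 0}(v)\exp\Big\{-\int_0^v a(x)\,k(v,x)\,dx\Big\}\qquad\text{for all } a \text{ and } v .
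$$

We say that there is *no carryover* if $k(v,x)=k(x)$. This term refers to mortality only.

Suppose that the hazard at time $v$ is $\lambda_{a(v)}(v,U)$, where $\lambda_0$ and $\lambda_1$ are any two processes with bounded difference. Because treatment is binary, Assumption A holds with $k=\lambda_1-\lambda_0$. This allows time-varying frailty of any dimension, and a treatment that protects some patients and harms others.

The assumption also allows the additive carryover
$$
\lambda^a(v)=\lambda_0(v)+a(v)\kappa_1(v)+\int_0^v a(x)\kappa_2(v,x)\,dx,
$$
with all three coefficients specific to the patient. This is the model of Aalen (1989) with random coefficients. It excludes nonlinear carryover, such as a lasting benefit that saturates.

In a parallel-arm trial, heterogeneity of $k$ cannot be told apart from an effect that changes over time (Post et al., 2022). Conversely, switching does not help if mortality is unrestricted; an example is given in the Supplementary Material.

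## 3 Identification

Fix $u$ and $b$. Let $\nu$ be the law of $U$ among those alive at $u$ under sustained treatment, so that $d\nu=s^{\mathbf 1}(u)\,dP/S_{\mathbf 1}(u)$. Define
$$
W=\frac{s^b(u)}{s^{\mathbf 1}(u)}=\exp\int_0^u\{1-b(x)\}k(u,x)\,dx,\qquad F=\big(L,\ k(u,\cdot)|_{[t,u]}\big).
$$
Then $\psi=S_{\mathbf 1}(u)E_\nu(Wg^1)$, so $W$ is the weight that would remove survivor selection. The variable $F$ contains the covariates and the patient's sensitivity to treatment after the landmark. Neither $W$ nor $F$ is observed.

Let $Q(\cdot\mid F)$ be the conditional quantile function of $W$ under $\nu$, let $\bar g=E_\nu(g^1\mid F)$, and put
$$
\psi^-=S_{\mathbf 1}(u)\,E_\nu\int_0^{\bar g}Q(p\mid F)\,dp,\qquad
\psi^+=S_{\mathbf 1}(u)\,E_\nu\int_{1-\bar g}^{1}Q(p\mid F)\,dp .
$$
The *identified set* consists of the values of $\psi$ in all equivalent populations satisfying Assumption A. Proofs are given in the Supplementary Material.

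**Theorem 3.1.** *Let Assumption A hold and consider experiments with follow-up $u$.*

*(a) The numbers $\psi^-$ and $\psi^+$ are identified, and $\psi^-\le\psi\le\psi^+$.*

*(b) They coincide if and only if $W$ is $\nu$-almost surely a function of $F$ on the event $\{0<\bar g<1\}$.*

*(c) If there is no carryover, the identified set is exactly $[\psi^-,\psi^+]$. Each value is attained by an equivalent population without carryover.*

**Corollary 3.2.** *Let Assumption A hold. Suppose that $k(v,\cdot)$ is real-analytic on $(0,v)$ for every patient and every $v\in(t,\tau]$. Then experiments with follow-up $\tau$ identify $\psi$ and $\theta$ for every $b$ and $u$, including $u=t$.*

The corollary gives identification among all populations satisfying Assumption A, analytic or not. The analyst therefore does not have to assume analyticity. The next theorem shows that this carries over to inference. We call an interval *honest* if it covers $\psi$ with probability at least $1-\alpha$ in every population satisfying Assumption A.

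**Theorem 3.3.** *There is a fixed distribution on regimes with the following property. If regimes are drawn independently from it, there are intervals $I_n$ that are honest for every $n$ and whose endpoints converge almost surely to $\psi^-$ and $\psi^+$ in every population satisfying Assumption A. The mean number of switches per patient can be made arbitrarily small.*

**Remarks**

(i) Without carryover, this one design learns everything about $\psi$ that any experiment with the same follow-up can learn. Its interval shrinks to a point exactly when $\psi$ is identified, and it remains valid otherwise.

(ii) The criterion in Theorem 3.1(b) involves only the *effect* of treatment on the hazard. The untreated risk $s^{\mathbf 0}$ may be arbitrarily heterogeneous and arbitrarily related to QoL.

(iii) For $b=\mathbf 0$, write $\psi(u)$ to show the horizon. Then
$$
0\le\psi(t)-\psi(u)\le S_{\mathbf 0}(t)-S_{\mathbf 0}(u). \tag{1}
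$$
An interval at a horizon just beyond $t$ therefore gives one for the landmark estimand, widened by an observable amount.

## 4 Debiased estimation and large sample results

Theorem 3.3 uses many regimes. To assess one comparison, three arms suffice. Take $a\in\mathcal A_1$ and $b\in\mathcal A_0$. In a third arm, $c$, divide $[0,u]$ into $m$ equal blocks and toss a fair coin in each block to decide whether to follow $a$ or $b$. Patients enter arm $c$ with probability $p\le 1/3$ and each other arm with probability $\pi=(1-p)/2$. The arm indicators are $I_a,I_b,I_c$.

Write $s^a=s^a(u)$ and $s^b=s^b(u)$, and let $s^c$ be the survival probability given $U$ in arm $c$, averaged over the coins. Under Assumption A, arm $c$ nearly produces each patient's geometric mean survival:
$$
e^{-\gamma}\sqrt{s^as^b}\le s^c\le e^{\gamma}\sqrt{s^as^b},\qquad \gamma=M^2u^2/(8m). \tag{2}
$$

Let $r_n(L)\in[0,B]$, with $B=e^{Mu}$, estimate $r(L)=P(T^b>u\mid L)/P(T^a>u\mid L)$. Let $g_n(L)\in[0,1]$ estimate $g(L)=P(Y^a>y\mid T^a>u,L)$. Both are trained on separate data, on which we condition. With $\mathbb P_n$ the empirical measure, define
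$$
\hat\psi=\mathbb P_n\Big[\frac{I(T>u)}{\pi}\Big\{I_a\,r_n(L)\big(I(Y>y)-g_n(L)\big)+I_b\,g_n(L)\Big\}\Big],
$$
$$
\hat H=\mathbb P_n\Big[I(T>u)\Big\{\frac{I_a\,r_n(L)+I_b}{\pi}-\frac{2e^{-\gamma}I_c\sqrt{r_n(L)}}{p}\Big\}\Big].
$$
The first is the usual one-step estimator that would apply if $L$ contained all common causes. The second estimates
$$
h^2=E\big\{\sqrt{r_n(L)s^a}-\sqrt{s^b}\big\}^2,
$$
the squared Hellinger distance between the two groups of survivors, after weighting, as measures on the space of $U$.

**Theorem 4.1.** *Under Assumption A, (2) holds. For any $r_n$ and $g_n$, (2) implies*
$$
|E\hat\psi-\psi|\le h^2+2h,\qquad h^2\le E\hat H\le h^2+4\sqrt B\,\gamma .
$$
*Put $\bar H=\max[0,\hat H+B\{12/(\alpha np)\}^{1/2}]$. The interval*
$$
\hat\psi\pm\big[B\{12/(\alpha n)\}^{1/2}+\bar H+2\bar H^{1/2}\big],
$$
*intersected with $[0,1]$, is honest for every $n$. Its expected length is at most $C\{h+\gamma^{1/2}+(np)^{-1/4}\}$, where $C$ depends only on $B$ and $\alpha$.*

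We call the comparison *balanced* if $s^b/s^a$ is a function of $L$, which is then $r(L)$. In that case $h\le\sqrt B\,\|r_n-r\|_2$.

**Remarks**

(i) Coverage requires neither balance nor convergence of the learners. The third arm measures unmeasured selection and learning error together.

(ii) With $u=t$, balance is the multiplicative survival model used by Piccininni & Stensrud (2026), given $L$. The third arm makes it verifiable.

(iii) Balance can also be produced by design. Exchange the treatments after the landmark, so that $a=I_{[0,t)}$ and $b=1-a$. If each patient's $k$ is constant in time, then $s^a=s^b$ at $u=2t$. If the hazards are $X_0\lambda(v)$ and $X_1\lambda(v)$ for arbitrary frailties $(X_0,X_1)$, then $s^a=s^b$ when $\int_t^u\lambda=\int_0^t\lambda$. If carryover makes $k(u,\cdot)$ affine, the sequences 1001 and 0110, with periods of length $t$, are balanced at $u=4t$.

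(iv) If balance is assumed, the remainder of $\hat\psi$ is $E\{s^a(r_n-r)(g-g_n)\}$. The usual product-rate condition then gives root-$n$ consistency. In the designs of Remark (iii), taking $r_n=1$ makes $\hat\psi$ unbiased.

(v) Coverage uses only (2), so short nonlinear carryover can be accommodated. Suppose that the hazard depends arbitrarily on treatment over the last $w$ time units, and that hazards under different regimes differ by at most $M$. Outside the first $w$ units of each block, the hazard in arm $c$ is that of $a$ or $b$. Hence (2) holds with $\gamma$ increased by $Mmw$.

We now determine the cost of verifying balance instead of assuming it. Let $\ell_P(n,N)$ be the infimum of the expected length, in population $P$, of an honest interval. The infimum is over all intervals and all experiments with $n$ patients and follow-up at most $\tau$ that schedule, in expectation under $P$, at most $N$ switches in total before the landmark.

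**Theorem 4.2.** *Let $\alpha<1/2$ and let $P$ satisfy Assumption A. Suppose that for some $\epsilon>0$, $|k|\le M-2\epsilon$ and individual hazards exist on $[0,t]$ and are at least $\epsilon$. Suppose also that $E\{s^bg^1(1-g^1)\}>0$. Then there is $C_1>0$ such that, for all $n\ge1$ and $N\ge 0$,*
$$
\ell_P(n,N)\ge C_1\{n^{-1/4}+(1+N)^{-1/6}\}.
$$
*If some $a\in\mathcal A_1$ gives a balanced comparison with $b$, then also*
$$
\ell_P(n,N)\le C_2\{n^{-1/4}+(1+N)^{-1/6}\}.
$$
*For $N\ge1$, this rate is attained by Theorem 4.1 with $m=\lfloor\min(n^{1/2},N^{1/3})\rfloor$ and $p=m^2/(3n)$, provided that $\|r_n-r\|_2$ is of at most this order.*

The lower bound holds at each such population, and not merely in the worst case. A trial without switching before the landmark can never verify that its comparison is causal. An average of one switch per patient gives $n^{-1/6}$. No design improves on $n^{-1/4}$.

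The crossover in Remark (iii) changes the target to those alive at $2t$. Our last theorem gives the cost of keeping those alive at $t$. Let $\mathcal S$ be the class of populations with hazard $\lambda_{a(v)}(v,U)\in[0,M]$ in which $\kappa=\lambda_1-\lambda_0$ is constant in time for each patient.

**Theorem 4.3.** *Let $\psi=E\{s^{\mathbf 0}(t)g^1\}$. Taking the infimum over all estimators $\tilde\psi$ and all experiments with $n$ patients and follow-up $\tau>t$,*
$$
\inf\ \sup_{P\in\mathcal S}E_P|\tilde\psi-\psi|=\exp\big[-\{1+o(1)\}(\log n\,\log\log n)^{1/2}\big].
$$
*The upper bound needs only a pause in treatment, of randomized length, after the landmark. The lower bound holds even if treatment is known not to increase any patient's hazard.*

Thus, in $\mathcal S$, a short randomized withdrawal added to an ordinary trial gives a consistent estimator of the landmark effect under arbitrary frailty. No polynomial rate is possible for that effect. In the same class, with follow-up to $2t$, the effect among survivors of the crossover is estimable at the root-$n$ rate.

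## 5 Numerical example

The following values are calculated for the population; no simulation is involved. Let $t=1$ and consider two equally common types of patient, with hazards constant in time under each treatment. The first type survives one year with probability 0.60 under either treatment. The second does so with probability 0.20 under control and 0.45 under treatment. Their chances of good QoL are 0.8 and 0.2, regardless of treatment, so $\theta=0$.

**Table 1.** Two comparisons, with $m\to\infty$ and $r_n=S_b/S_a$. The survivor contrast is the difference between arms $a$ and $b$ in the proportion with good landmark QoL among those alive at $u$.

| Comparison | $u$ | $S_a$ | $S_b$ | $S_c$ | Survivor contrast | $h$ |
|---|---|---|---|---|---|---|
| Parallel arms | 1 | 0.525 | 0.400 | 0.450 | −0.107 | 0.120 |
| Crossover after the landmark | 2 | 0.225 | 0.225 | 0.225 | 0 | 0 |

The parallel comparison suggests harm. The third arm exposes the selection, since $S_c$ falls below $(S_aS_b)^{1/2}=0.458$. By Theorem 3.1, all experiments ending at the landmark together identify only $\theta\in[-0.25,\,0.0625]$. By Corollary 3.2, any longer follow-up reduces this set to $\{0\}$. The crossover removes the bias, and the third arm confirms that it has done so.

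## 6 Concluding remarks

Under Assumption A, the possible size of survivor bias can be measured by experiment, and in broad classes of populations the bias can be removed. The results support the caution of Martinussen et al. (2026) about parallel-arm trials, and they show what a different design can add.

Assumption A can be falsified, because it implies $S_c\le e^{\gamma}(S_aS_b)^{1/2}$, but it cannot be verified. It has to be judged from the pharmacology of the treatment. It is most plausible for treatments that act on mortality quickly and reversibly, and switching must also be ethically acceptable. Verification requires large samples, and Theorem 4.2 shows that this cannot be avoided.

Loss to follow-up can be merged with death if the combined event satisfies Assumption A. It may then be informative, and $\theta$ refers to those who remain alive and under observation. Completely independent censoring leaves $\theta$ unchanged.

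Two questions remain open. With carryover, the bounds of Theorem 3.1 are valid, but exact death times may narrow them. Repeated measurements of QoL before the landmark may narrow them further.

## Supplementary Material

### *Example showing that a restriction on mortality is needed*

Let $U=\pm1$ with equal probabilities, and let $Y$ take two values, one on each side of $y$. For small $\epsilon\ge0$ put
$$
s^a(v)=e^{-v}\Big\{1+\epsilon U\int_0^{v\wedge t}(1-a)\Big\}.
$$
Let the chance of good QoL be $(1+U)/2$ for $a\in\mathcal A_1$ and $1/2$ otherwise. Under every regime, $T$ is standard exponential and QoL is an independent fair coin. Yet $\psi=e^{-u}(1+\epsilon t)/2$ depends on $\epsilon$. $\square$

### *Proof of Theorem 3.1*

Write $S=S_{\mathbf 1}(u)$ and $k=k(u,\cdot)$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2[0,u]$. We view $k$ as an element of $\mathcal K=\{k:|k|\le M\}$ with the weak topology, in which $\mathcal K$ is compact and metrizable. Let $D$ be a countable dense subset of $[0,u]$ containing $0$, $t$ and $u$. Integrals over intervals with endpoints in $D$ generate the Borel sets of $\mathcal K$.

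**(a)** Let $f$ be a monomial on $[0,1]^d$ and $a$ a regime with switch times in $D$. Let $\iota\in\{0,1\}$, with $\iota=1$ allowed only when $a\in\mathcal A_1$. The countably many *basic moments*
$$
E\{f(L)s^a(u)(g^1)^\iota\}=S\,E_\nu\big\{f(L)\,e^{\langle 1-a,k\rangle}(g^1)^\iota\big\} \tag{S1}
$$
are means of observed variables under regime $a$.

Partition $[0,u]$ into intervals $C_1,\dots,C_J$ with endpoints in $D$, one endpoint being $t$. Given $w\in[0,1]^J$, ever finer alternation gives regimes $a_l$, with switch times in $D$, such that $1-a_l\to\sum_jw_jI_{C_j}$ weakly. If $w_j=0$ on the intervals before $t$, we can take $a_l\in\mathcal A_1$. By bounded convergence, the basic moments determine
$$
E_\nu\Big\{f(L)\exp\Big(\sum_jw_j\int_{C_j}k\Big)(g^1)^\iota\Big\}
$$
for all $w\in[0,1]^J$ when $\iota=0$, and for all such $w$ supported after $t$ when $\iota=1$.

One-sided derivatives at $w=0$ give all mixed moments, and moments determine a finite measure with compact support. Refining the partition, we identify the $\nu$-law of $(L,k)$ and the measure $E_\nu\{g^1I(F\in\cdot)\}$. The first determines $Q$ and the law of $F$. The second has density $\bar g$ with respect to that law. Hence $\psi^\pm$ are identified.

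Adjoin an independent uniform variable $V$ to $U$, and let $\Pi$ be the value at $w=W$ of
$$
\nu(W<w\mid F)+V\,\nu(W=w\mid F).
$$
By the probability integral transform, $\Pi$ is uniform given $F$ and $W=Q(\Pi\mid F)$, under $\nu$. On $\{0<\bar g<1\}$,
$$
\{I(\Pi>1-\bar g)-g^1\}\{W-Q(1-\bar g\mid F)\}\ge0,
$$
and the first factor has conditional mean zero. Therefore $E_\nu(Wg^1\mid F)\le\int_{1-\bar g}^1Q(p\mid F)\,dp$. This is an equality when $\bar g\in\{0,1\}$, so $\psi\le\psi^+$. Applying the same argument to $1-g^1$ gives $\psi\ge\psi^-$.

**(b)** Cancelling the overlap of the two integrals gives
$$
\psi^+-\psi^-=S\,E_\nu\int_0^{\min(\bar g,1-\bar g)}\{Q(1-p\mid F)-Q(p\mid F)\}\,dp .
$$
The integrand is nonnegative. When $0<\bar g<1$, the integral vanishes exactly when $Q(\cdot\mid F)$ is constant on $(0,1)$.

**(c)** We first isolate the deaths that no regime prevents. Let $a^*=I(k<0)$ and
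$$
\sigma^a(v)=\exp\Big\{-\int_0^v(a-a^*)k\Big\},\qquad \rho(v)=s^{\mathbf 0}(v)\exp\Big(-\int_0^va^*k\Big),
$$
so that $s^a=\rho\,\sigma^a$. Since $(a-a^*)k\ge0$, each $\sigma^a$ is a survival function. So is $\rho$: it is right-continuous, and it is the pointwise limit of $s^{a_l}$ for regimes $a_l\to a^*$ in $L^1$.

Adjoin to $U$ a time $Z$ with $P(Z>v\mid U)=\rho(v)$, and replace $s^a(v)$ by $I(Z>v)\sigma^a(v)$. This gives an equivalent population with the same $k$, $\psi$ and $\psi^\pm$. The measure $\nu$ is now concentrated on $\{Z>u\}$.

Let $\bar G=E_\nu(G^{\mathbf 1}\mid F)$. On $\{Z>u\}$, replace $G^{\mathbf 1}$ by the point mass $\tilde G$ at the $\Pi$-quantile of $\bar G$. Leave everything else unchanged. Then $E_\nu(\tilde G\mid F)=\bar G$ and $\tilde G(y,\infty)=I(\Pi>1-\bar g)$. The new population therefore has $\psi=\psi^+$.

It remains to check equivalence. Only the joint law of $(L,Y,T)$ on $\{T>t\}$ under regimes $a\in\mathcal A_1$ could have changed. For such $a$ and $t\le v\le u$, the ratio $\sigma^a(v)/\sigma^{\mathbf 1}(u)$ is a bounded function of $F$, because the integrals over $[0,t]$ cancel. For bounded $f$ and Borel $\mathcal Y$,
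$$
E\{f(L)I(Z>u)\sigma^a(v)\tilde G(\mathcal Y)\}=S\,E_\nu\Big\{f(L)\frac{\sigma^a(v)}{\sigma^{\mathbf 1}(u)}\bar G(\mathcal Y)\Big\}.
$$
The same identity holds with $G^{\mathbf 1}$ in place of $\tilde G$, and nothing was changed on $\{Z\le u\}$. So the populations are equivalent. Using $1-\Pi$ in place of $\Pi$ attains $\psi^-$, and mixtures of the two populations attain the values in between. $\square$

### *Proof of Corollary 3.2*

Let $u>t$. Under $\nu$, take two copies of $U$ that are conditionally independent given a common value of $F$. Their functions $k(u,\cdot)$ are analytic and agree almost everywhere on $(t,u)$, so they agree on $(0,u)$. The two copies thus have the same $W$. Hence the conditional law of $W$ given $F$ is degenerate, and Theorem 3.1(a) and (b) identify $\psi$.

For the landmark, note that $s^b(t)=s^{\mathbf 0}(t)$. Let $u\downarrow t$ in (1) and use the right-continuity of $S_{\mathbf 0}$. $\square$

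### *Proof of Theorem 3.3*

Give each regime with switch times in $D$ a probability $p_a>0$. There are countably many, so the mean number of switches can be made as small as desired.

Enumerate the basic moments as $m_1,m_2,\dots$. Estimate $m_j$ by the inverse-probability-weighted sample mean $\hat m_j$, whose terms lie in $[0,1/p_a]$ for the corresponding regime $a$. Put
$$
\epsilon_{jn}=p_a^{-1}\{\log(2^{j+1}n^2/\alpha)/(2n)\}^{1/2}.
$$
By Hoeffding's inequality, the event $\mathcal E_n$ that $|\hat m_j-m_j|\le\epsilon_{jn}$ for all $j$ has probability at least $1-\alpha/n^2$.

Let $\mu$ range over the probability laws of $(L,s^{\mathbf 1}(u),k,g^1)$ on the compact space $[0,1]^d\times[0,1]\times\mathcal K\times[0,1]$. These laws form a weakly compact convex set, on which $m_j(\mu)$ and $\psi(\mu)$ are continuous and linear. Define
$$
I_n=\{\psi(\mu):\ |m_j(\mu)-\hat m_j|\le\epsilon_{jn}\text{ for all }j\}.
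$$
This is a compact interval, possibly empty. It contains $\psi$ on $\mathcal E_n$, so it is honest.

The proof of Theorem 3.1(a) used only (S1). Hence any $\mu$ with the true basic moments has $\psi(\mu)\in[\psi^-,\psi^+]$. Both endpoints occur, since replacing $g^1$ by $I(\Pi>1-\bar g)$ or by $I(\Pi<\bar g)$ preserves those moments. By the Borel–Cantelli lemma, almost surely $\mathcal E_n$ holds for all large $n$, and then $I_n\supseteq[\psi^-,\psi^+]$.

Finally, let $\mu_n$ attain an endpoint of $I_n$. For large $n$ we have $|m_j(\mu_n)-m_j|\le2\epsilon_{jn}$, which tends to zero for each $j$. Every limit point of $\mu_n$ therefore has the true basic moments. So every limit point of the endpoints lies in $[\psi^-,\psi^+]$. $\square$

### *Proof of Theorem 4.1*

Code the coins as $\xi_j=\pm1$. In block $j$ the regime is $(a+b)/2+\xi_j(a-b)/2$. Given $U$ and the coins, the survival probability is therefore $\sqrt{s^as^b}\exp(-\sum_j\xi_jd_j)$, where $d_j$ is the integral of $(a-b)k(u,\cdot)/2$ over block $j$. Averaging over the coins gives
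$$
s^c=\sqrt{s^as^b}\,\prod_j\cosh d_j .
$$
Since $|d_j|\le Mu/(2m)$ and $1\le\cosh x\le e^{x^2/2}$, (2) follows.

Let $\Delta=\sqrt{r_ns^a}-\sqrt{s^b}$. Then
$$
E\hat\psi-\psi=E\{(r_ns^a-s^b)(g^1-g_n)\}=E\{(\Delta^2+2\Delta\sqrt{s^b})(g^1-g_n)\},
$$
which is at most $h^2+2h$ in absolute value. By (2),
$$
E\hat H-h^2=2E\big\{\sqrt{r_n}\big(\sqrt{s^as^b}-e^{-\gamma}s^c\big)\big\}\in\big[0,\ 2\sqrt B(1-e^{-2\gamma})\big],
$$
and the upper limit is at most $4\sqrt B\gamma$.

The arm indicators are disjoint, $\pi\ge1/3\ge p$ and $B\ge 1$. Hence $\operatorname{var}(\hat\psi)\le6B^2/n$ and $\operatorname{var}(\hat H)\le6B^2/(np)$. By Chebyshev's inequality, with probability at least $1-\alpha$ we have both
$$
|\hat\psi-E\hat\psi|\le B\{12/(\alpha n)\}^{1/2}\quad\text{and}\quad\bar H\ge h^2 .
$$
This proves coverage.

Put $x=h+\gamma^{1/2}+(np)^{-1/4}$. The bounds above give $E\bar H\le Cx^2$. By Jensen's inequality the expected length is at most $C(x+x^2)$. It is also at most 1, so it is at most $Cx$ after enlarging $C$. $\square$

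### *Proof of Theorem 4.2*

**Upper bound.** For $N<1$ use the interval $[0,1]$. Otherwise, arms $a$ and $b$ do not switch before $t$, so the expected number of switches is at most $npm=m^3/3\le N$. Both $\gamma^{1/2}$ and $(np)^{-1/4}$ are of order $m^{-1/2}$, which is the claimed rate. Under balance, $r\in[1/B,B]$ and
$$
h^2=E\{s^a(\sqrt{r_n}-\sqrt r)^2\}\le B\|r_n-r\|_2^2 .
$$
Now apply Theorem 4.1. To bound $\ell_P$ we may take $r_n=r$.

**Lower bound.** We add a rapidly fluctuating frailty that is visible only just after a switch.

*Step 1: the alternative population.* For $q\ge1$ put
$$
\zeta=(q^2+\epsilon^2)^{1/2}-q,\qquad z^*=-\zeta/\epsilon .
$$
Then $0<\zeta\le\min\{\epsilon,\epsilon^2/(2q)\}$. Let $\xi(\cdot)$ be a Markov chain on $\{-1,1\}$, independent of $U$, that changes sign at rate $q$ and has initial mean $z^*$. Define
$$
X^a(v)=\exp\Big\{-\int_0^{v\wedge t}(1-a)(\epsilon\xi+\zeta)\Big\},\qquad X=X^{\mathbf 0}(t),\qquad \chi=I(X>1)-P(X>1).
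$$
The population $P'$ has latent variable $(U,\xi)$ and survival functions $s^a(v)X^a(v)$. For $a\in\mathcal A_1$ its QoL law is
$$
\big[1+\chi\{I(y'>y)-g^1\}\big]\,G^{\mathbf 1}(dy'),
$$
and for other regimes it is $G^a$. The added hazard lies in $[-\epsilon,2\epsilon]$, so $P'$ is a valid population satisfying Assumption A. It has no carryover if $P$ has none.

*Step 2: the observed laws.* For $a\in\mathcal A_1$ we have $X^a=1$, and $E\chi=0$. It follows that, for every regime, passing from $P$ to $P'$ multiplies the sub-distributions on $\{T>v\}$ by $EX^a(v)$.

For $v\le t$ let $z(v)=E\{X^a(v)\xi(v)\}/EX^a(v)$. The functions $p_\pm(v)=E[X^a(v)I\{\xi(v)=\pm1\}]$ satisfy
$$
p_\pm'=q(p_\mp-p_\pm)-(1-a)(\zeta\pm\epsilon)p_\pm .
$$
Adding and subtracting these equations gives
$$
EX^a(v)=\exp\Big(-\int_0^ve_a\Big),\qquad e_a=\epsilon(1-a)(z-z^*),\qquad z'=-2qz-\epsilon(1-a)(1-z^2).
$$
The value $z^*$ is a fixed point under control, and the interval $[z^*,0]$ is invariant under both treatments. Thus $0\le e_a\le\zeta$, and $e_a=0$ until the first switch. In particular $EX=1$. During a control period,
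$$
(z-z^*)'=\{-2q+\epsilon(z+z^*)\}(z-z^*)\le-2q(z-z^*).
$$
If $a$ has $N(a)$ switches before $t$, it follows that
$$
\int_0^te_a^2\le\zeta^2\min\{t,\ N(a)/(4q)\}.
$$

So $P'$ differs observably from $P$ only by the extra hazard $e_a$ on $[0,t]$. Let $\bar\lambda\ge\epsilon$ be the hazard given $L$ under $P$ and regime $a$. The Kullback–Leibler divergence for one patient is
$$
E\int_0^{T\wedge t}\{e_a-\bar\lambda\log(1+e_a/\bar\lambda)\}\,dv\le\frac1{2\epsilon}\int_0^te_a^2 .
$$
By the chain rule, the divergence for the whole experiment, adaptive or not, is at most
$$
\frac{\epsilon^3}{8q^2}\min\{nt,\ N/(4q)\}.
$$
Take $q=K\min\{n^{1/2},(1+N)^{1/3}\}$ with $K\ge1$. The divergence is then at most $\epsilon^3(1+t)/(8K^2)$. By Pinsker's inequality, the total variation distance is at most $(1-2\alpha)/2$ when $K$ is large.

*Step 3: the estimands.* Since $b\in\mathcal A_0$, $EX=1$ and $E\chi=0$,
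$$
\psi(P')-\psi(P)=E\{s^bg^1(1-g^1)\}\,E(X\chi)=E\{s^bg^1(1-g^1)\}\,E(X-1)_+ .
$$
The process $\xi(v)-\xi(0)+2q\int_0^v\xi$ is a martingale with jumps of size 2 and predictable variation $4qv$. By the martingale central limit theorem, $q^{1/2}\int_0^t\xi$ converges in law to $\mathcal N(0,t)$ as $q\to\infty$. Since $q^{1/2}\zeta\to0$, the variable $q^{1/2}\log X$ converges in law to $\mathcal N(0,\epsilon^2t)$. As $X-1\ge\log X$, Fatou's lemma gives
$$
\liminf_{q\to\infty}q^{1/2}E(X-1)_+\ge\epsilon\{t/(2\pi)\}^{1/2}.
$$
Because $q\ge K$, a large fixed $K$ ensures $\psi(P')-\psi(P)\ge C_0q^{-1/2}$ for all $n$ and $N$, with $C_0>0$.

By Step 2, an honest interval contains both $\psi(P)$ and $\psi(P')$ with $P$-probability at least $(1-2\alpha)/2$. Its expected length is therefore at least $(1-2\alpha)C_0q^{-1/2}/2$, which is of the claimed order. $\square$

### *Proof of Theorem 4.3*

Write $l=\log n$. Constants depend only on $M$, $t$ and $\tau$.

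**Upper bound.** In $\mathcal S$,
$$
\psi=E\{s^{\mathbf 1}(t)g^1e^{t\kappa}\}=\sum_{j\ge0}\frac{t^j\beta_j}{j!},\qquad\beta_j=E\{s^{\mathbf 1}(t)g^1\kappa^j\}.
$$
Let $J=\lceil l^{1/2}\rceil$ and $\delta_j=n^{-1/(2j+2)}$. Then $\max_{j\le J}j\delta_j\to0$, so $t+j\delta_j\le\tau$ for large $n$.

For each pair $0\le i\le j\le J$, assign $\lfloor n/(J+1)^2\rfloor$ patients to sustained treatment with a pause on $[t,t+i\delta_j)$. Let $\hat\eta_{ij}$ be the fraction of them with $T>t+j\delta_j$ and $Y>y$. Its mean is $E\{s^{\mathbf 1}(t+j\delta_j)g^1e^{i\delta_j\kappa}\}$. Hence
$$
\hat\beta_j=\delta_j^{-j}\sum_{i=0}^j(-1)^{j-i}\binom ji\hat\eta_{ij}
\quad\text{has mean}\quad
E\Big\{s^{\mathbf 1}(t+j\delta_j)\,g^1\Big(\frac{e^{\delta_j\kappa}-1}{\delta_j}\Big)^j\Big\}.
$$
The integrand equals that of $\beta_j$ times a factor between $e^{-2Mj\delta_j}$ and $e^{Mj\delta_j}$. So the bias is at most $CjM^j\delta_j$. The standard deviation is at most $CJ2^j\delta_j^{-j}n^{-1/2}=CJ2^j\delta_j$. For $\tilde\psi=\sum_{j\le J}t^j\hat\beta_j/j!$ we obtain
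$$
E|\tilde\psi-\psi|\le J\sum_{j\le J}\frac{C^{j+1}}{j!}\,e^{-l/(2j+2)}+\frac{C^{J+1}}{J!}.
$$
If $j+1\le\frac12(l/\log l)^{1/2}$, the $j$th summand is at most $Ce^C\exp\{-(l\log l)^{1/2}\}$. For larger $j$, Stirling's formula shows that, uniformly in $j$, minus the logarithm of the summand is at least
$$
\frac{l}{2(j+1)}+\{1-o(1)\}\frac{(j+1)\log l}{2}\ \ge\ \{1-o(1)\}(l\log l)^{1/2}.
$$
The factors of $J$ and the term $C^{J+1}/J!$ are negligible on this scale.

**Lower bound.** Let $j=\lceil(l/\log l)^{1/2}\rceil$, $\delta=n^{-1/(2j)}$ and $\lambda=M/3$. Note that $\delta\to0$. Let $L$ be constant and $U=(i,\xi)$, where $i$ is binomial$(j,1/2)$ and $\xi$ is an independent fair sign. Define
$$
\omega(v)=\tfrac{\lambda}{2}\,(\delta-|v-t|)_+,\qquad s^{\mathbf 1}(v)=e^{-\lambda v}\{1+\xi\omega(v)\},\qquad\kappa=-\lambda i/j .
$$
For large $n$ we have $0\le\lambda_1\le\lambda_0\le M$.

Let $Y$ take two values, one on each side of $y$. In population $P_0$, both values have probability $1/2$ under every regime. Population $P_1$ differs only in that $g^1=\{1+\xi(-1)^i\}/2$. Both populations belong to $\mathcal S$, and they give the same data under regimes outside $\mathcal A_1$. Put
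$$
\phi(x)=E\{(-1)^ie^{\kappa x}\}=\{(1-e^{-\lambda x/j})/2\}^j .
$$
For $a\in\mathcal A_1$ and $v\ge t$, the law of $T$ is the same in both populations, while $P(T>v,Y>y)$ differs by
$$
R(v)=\tfrac12\,e^{-\lambda v}\,\omega(v)\,\phi\Big(\int_t^v(1-a)\Big).
$$
This function vanishes at $t$ and from $t+\delta$ onwards. For large $n$ and $0\le x\le\delta$ we have $\phi(x)\le\delta^j$ and $0\le\phi'(x)\le\lambda\delta^{j-1}$. Hence $|R'|\le C\delta^j$ almost everywhere.

Under $P_0$, the density of $(T,Y)$ on $(t,t+\delta)$ is at least $\lambda e^{-M\tau}/2$. The chi-squared divergence for one patient is thus at most $C\delta^{2j+1}=C\delta/n$, uniformly over regimes. By the chain rule, the Kullback–Leibler divergence for any experiment is at most $C\delta\to0$.

On the other hand,
$$
\psi(P_1)-\psi(P_0)=\tfrac12e^{-\lambda t}\omega(t)\phi(t)=\exp\Big\{-\frac l{2j}-j\log j+O(j)\Big\}=\exp\big[-\{1+o(1)\}(l\log l)^{1/2}\big].
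$$
The total variation distance between the two laws of the data tends to zero. Every estimator therefore has mean absolute error at least $1/2-o(1)$ times this difference in one of the two populations. $\square$
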